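\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ri}{R_{\mathrm{int}}}
\newcommand{\Rn}{R_{\mathrm{non}}}
\newcommand{\cN}{\mathcal{N}}

\title{The Sample Complexity of Sparse Distribution Estimation\\ Under Local Privacy and Limited Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems that collect data under local differential privacy (LDP) often work with a huge domain in which few items carry most of the mass. We study how many users are needed to estimate an $s$-sparse distribution on $k$ items to $\ell_1$ error $\alpha$, when each user sends one $\eps$-LDP message of $b$ bits. For $\eps\ge1$ and $e^\eps,2^b\le s$, Xiong et al.\ gave a scheme with about $s^2\log(k/s)/(\alpha^2\min\{e^\eps,2^b\})$ users. Beyond high privacy the optimal number was unknown, even with no privacy constraint at all. We determine it up to universal constants for every $k$, $s$, $\eps$, $b$ and every $\alpha$ below a constant, for both non-interactive and sequentially interactive schemes. In the range above, interaction improves the earlier bound by a factor of up to $\log(k/s)$, and no improvement is possible without it. For larger $\eps$ the same factor can be saved without interaction. The case $\eps=\infty$ answers open questions of Acharya, Kairouz, Liu and Sun and of Chen, Kairouz and \"Ozg\"ur. Our schemes run in polynomial time and tolerate approximate sparsity.
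\end{abstract}

\section{Introduction}
A server wants to learn a discrete distribution, and each sample is held by a different user. In the local model of differential privacy \cite{warner,klnrs,duchi}, users randomize their samples before sending them, and the messages should also be short. For arbitrary distributions on $k$ items the cost of these two constraints is known. Only the stricter one affects the order of the sample complexity \cite{trilemma}. That complexity is polynomial in $k$, which motivates the study of distributions with only $s\ll k$ significant items.

Acharya et al.\ \cite{akls} settled the sparse problem for non-interactive schemes with $\eps=O(1)$. Xiong et al.\ \cite{xiong} used compressive sensing to cover approximate sparsity and medium privacy. The upper bounds in both papers exceed the cost of estimation on a \emph{known} support by a factor $\log(k/s)$. Chen et al.\ \cite{cko} showed that, without privacy, this factor disappears once the number of users is large enough. We determine how much of it must be paid for every setting of the parameters. Our contributions are the following.
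\begin{enumerate}
\item We give a non-interactive scheme and a sequentially interactive scheme for all $\eps$ and $b$. Their sample bounds are never larger in order than those of \cite{xiong,akls}, and are smaller by a factor of up to $\log(k/s)$.
\item We prove matching lower bounds in both models. The two models are separated under the joint constraints, although they have the same complexity under either constraint alone.
\item We remove shared randomness at no cost in order whenever $\min\{e^\eps,2^b\}\le s$.
\end{enumerate}
The schemes rest on one observation. When we search for light items by hashing, the noise comes from the privacy mechanism and from collisions with other items. Most collisions involve heavy items, which are easy to find and can then be excluded. Repeating this step reduces the collision noise along with the unexplained mass. We call the method \emph{residual hashing}.

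\subsection{Problem Definition and Results}
Let $\Delta_k$ be the set of distributions on $[k]$. Users $1,\dots,n$ hold independent samples $X_1,\dots,X_n$ from an unknown $p\in\Delta_k$. Throughout, $2\le s\le k$ and $b\ge1$ are integers, and $\eps\in(0,\infty]$. All implicit constants are universal.

\paragraph{Local constraints.} User $i$ sends a message $Y_i\sim Q_i(\cdot|X_i)$. The channel $Q_i$ has at most $2^b$ outputs and is $\eps$-LDP, that is, $Q_i(y|x)\le e^\eps Q_i(y|x')$ for all $x,x',y$. The value $\eps=\infty$ means that privacy is not required. In a \emph{non-interactive} scheme, the channels depend only on shared randomness that is independent of the samples. In an \emph{interactive} scheme, $Q_i$ may also depend on $Y^{i-1}=(Y_1,\dots,Y_{i-1})$. Each user speaks once.

\paragraph{Sparsity.} Let $S$ index the $s$ largest entries of $p$, and let $\tau=p(S^c)$. The distribution is $s$-sparse if $\tau=0$. The sample complexity is the least $n$ for which some scheme achieves $\E\|\hat p-p\|_1\le\alpha$ on all $s$-sparse $p$.

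\paragraph{Our results.} Define
\[
L=\ln\frac{ek}{s},\qquad \sigma=1-e^{-\eps},\qquad \gamma=\sigma(e^\eps-1)=\sigma^2e^\eps,\qquad D=\min\{2^b,\gamma,s\}.
\]
Thus $\gamma\asymp\eps^2$ for $\eps\le1$, and $\gamma\asymp e^\eps$ for $\eps\ge1$. Define also
\begin{gather*}
\Ri=\min\{2^b,\ \alpha\gamma\},\qquad \Rn=\min\Big\{2^b,\ \alpha\gamma,\ \alpha2^b\Big(1+\frac{e^\eps}{s}\Big)\Big\},\\
\cN(R)=\frac{s^2}{\alpha^2D}+\frac{sL}{\alpha\ln(1+R/s)}.
\end{gather*}
The first term of $\cN$ is the cost of estimation on a known support. The second is the cost of finding the support.

\begin{theorem}[Main result]\label{thm:main}
For $0<\alpha\le10^{-3}$, the sample complexity is $\Theta(\cN(\Rn))$ for non-interactive schemes and $\Theta(\cN(\Ri))$ for interactive schemes. The same holds for expected $\ell_2$ error $\alpha/\sqrt s$. On an arbitrary $p\in\Delta_k$, the optimal schemes have expected $\ell_1$ error $\alpha+O(\tau)$ and expected $\ell_2$ error $(\alpha+O(\tau))/\sqrt s$.
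\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{lccc}
\toprule
Privacy & Upper bound in \cite{xiong,akls} & Non-interactive (tight) & Interactive (tight)\\
\midrule
$\eps\le1$ & $L/\eps^2$ & $L/\eps^2$ & $L/\eps^2$\\
$e\le e^\eps\le s$ & $\dfrac{L}{2^b}+\dfrac{L}{e^\eps}$ & $\dfrac{L}{2^b}+\dfrac{L}{e^\eps}$ & $\dfrac{1+\alpha L}{2^b}+\dfrac{L}{e^\eps}$\\
$s\le e^\eps<\infty$ & $\dfrac{L}{2^b}$ & $\dfrac{1+\alpha L}{2^b}+\dfrac{sL}{2^be^\eps}$ & $\dfrac{1+\alpha L}{2^b}+\dfrac{L}{e^\eps}$\\
$\eps=\infty$ & $\dfrac{L}{2^b}$ & $\dfrac{1+\alpha L}{2^b}$ & $\dfrac{1+\alpha L}{2^b}$\\
\bottomrule
\end{tabular}
\caption{Sample complexity for $2^b\le s$, in units of $s^2/\alpha^2$. The bounds of \cite{cko} for $\eps=\infty$ are compared in the text.}
\label{tab}
\end{table}

Table~\ref{tab} displays the case $2^b\le s$. We draw three conclusions from it.

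First, consider the medium privacy range of \cite[Theorem 1.2]{xiong}, which is the second row. The formal version of that theorem assumes exact sparsity and carries an extra factor that can be logarithmic in $s$. The lower bound quoted there lacks the factor $L$. We remove the assumption and the extra factor, and show that the resulting bound is optimal without interaction. With interaction it is not optimal. For example, if $b=1$, $e^\eps=L\le s$ and $\alpha=1/L$, the complexity drops from $\Theta(s^2L^3)$ to $\Theta(s^2L^2)$. A gap of order $L$ is the largest possible, because $\Rn\ge\alpha D$.

Second, the last row closes the gap that \cite{akls} posed as an open question. Chen et al.\ \cite{cko} asked how many users are needed before the known-support rate becomes attainable. Their upper bounds were $\min\{k^2\log^2k,\,s^4L^2\}/2^b$ without interaction and $s^2\log^2k\,(\log s+\log\log k)^2/2^b$ with interaction. For $\ell_1$ error, the last row shows that this rate is attainable exactly when $\alpha=O(1/L)$. The threshold is therefore $\Theta(s^2L^2/2^b)$ in both models.

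Third, the weaker constraint is no longer free, in contrast with the dense case \cite{trilemma}. Take $b=1$ and $\alpha\le1/L$. Adding a privacy requirement as mild as $e^\eps=s$ multiplies the non-interactive complexity by $\Theta(L)$.

\subsection{Related work}
Optimal rates for dense distributions appear in \cite{duchi,yebarg} under privacy, in \cite{how} under communication constraints, and in \cite{trilemma} under both. Lower bounds for interactive schemes are given in \cite{unified}. The closest works on sparse distributions are \cite{xiong,akls,cko}. For non-interactive schemes, \cite{akls} proves the lower bound $s^2L/(\alpha^2\eps^2)$ when $\eps=O(1)$, and the lower bound $s^2L/(\alpha2^b)$. We extend both to interactive schemes, for which \cite{cko} had only the known-support bound. Interaction was already known to help in estimating sparse means of product distributions \cite{role}, which is a different problem. Pointwise rates for large $n$ are studied in \cite{pointwise}, and $\ell_\infty$ error for large $\eps$ in \cite{cg}.

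Several of our ingredients are borrowed. Hashing followed by randomized response is the local hashing of \cite{bs,olh}. Keeping the $2s$ largest hash counts and re-estimating them is from \cite{akls}. Hashes that send most items to a null symbol are from \cite{cko}. The loop of searching, merging and pruning follows CoSaMP \cite{cosamp}, and setting aside tests explained by known items is familiar from group testing \cite{abj}. Our hard instances adapt those of \cite{akls}. Conditioning on part of the hidden input is standard in converses for multiple access channels with feedback \cite{thomas}. The new steps are the suppression of collision noise across rounds and the information bounds in Lemmas~\ref{lem:priv}, \ref{lem:comm} and~\ref{lem:non}.

\subsection{Preliminaries}
For a vector $z$ and a set $A$, we write $z(A)=\sum_{x\in A}z_x$, and $z_A$ for $z$ with the entries outside $A$ set to zero. We write $Qp$ for the output law of channel $Q$ on input law $p$. A \emph{Bernoulli sum} is a sum of independent $\{0,1\}$-valued variables. A Bernoulli sum $\xi$ with mean $\mu>0$ satisfies
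\begin{equation}\label{eq:chernoff}
\E e^{t\xi}\le e^{\mu(e^t-1)}\quad(t\in\mathbb R),\qquad \Pr[\xi\le\mu-z]\le e^{-z^2/(2\mu)}\quad(z\ge0).
\end{equation}
Concavity gives
\begin{equation}\label{eq:concave}
c\ln(1+z)\le\ln(1+cz)\qquad(0\le c\le1,\ z\ge0).
\end{equation}
In particular, rescaling $\alpha$ by a constant changes $\cN(\Ri)$ and $\cN(\Rn)$ by constant factors.

\begin{lemma}\label{lem:exch}
Let $\xi_0,\dots,\xi_t$ be i.i.d.\ in $[0,1]$ with mean $w$, and let $\Sigma=\xi_1+\dots+\xi_t$.
\begin{enumerate}
\item[(a)] $\E[w/(1+\Sigma)]\le1/(t+1)$.
\item[(b)] If $t\ge1$ and all possible values of $\xi_0$ are positive and within a factor $e^\eps$ of each other, then $\E[tw/\Sigma]\le1+e^\eps/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By independence we may replace $w$ by $\xi_0$ in both expectations. By symmetry, $\E[\xi_0/(\xi_0+\Sigma)]\le1/(t+1)$, where $0/0=0$. Now use $\xi_0+\Sigma\le1+\Sigma$ for (a), and $\xi_0+\Sigma\le(1+e^\eps/t)\Sigma$ for (b).
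\end{proof}

\section{Privatization by Residual Hashing}\label{sec:upper}

\paragraph{Privatization.} Let $m=\min\{2^b-1,\lfloor e^\eps\rfloor\}$ and $M_0=m+1$. Every user computes a label $\ell\in\{0,\dots,m\}$ and applies randomized response:
\begin{equation}\label{eq:rr}
\Pr[Y=y\mid\ell]=a+\theta\,\one\{y=\ell\},\qquad a=\frac1{e^\eps+m},\quad\theta=\frac{e^\eps-1}{e^\eps+m},
\end{equation}
for $y\in\{0,\dots,m\}$. If $\eps=\infty$, then $a=0$ and $\theta=1$. Whatever the labeling rule, this channel is $\eps$-LDP and uses at most $b$ bits. Note that $\theta\ge\sigma/2$ and $M_0\ge\min\{2^b,e^\eps\}$. We use two subroutines. Each call takes fresh users, and each user has an independent, shared, uniformly random function $g_i$.

\paragraph{Estimating given items.} $\textsc{Estimate}(n)$ is ordinary local hashing. User $i$ has label $g_i(X_i)$, where $g_i:[k]\to\{0,\dots,m\}$. The server computes
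\[
N_x=\#\{i:Y_i=g_i(x)\},\qquad\tilde p_x=\frac{N_x/n-a-\theta/M_0}{\theta(1-1/M_0)}.
\]
\begin{lemma}\label{lem:est}
For every fixed $W$ with $|W|\le3s$, we have $\sqrt{3s}\;\E\|(\tilde p-p)_W\|_2\le18s/\sqrt{nD}$.
\end{lemma}
\begin{proof}
$N_x$ is a Bernoulli sum with mean $n(a+\theta h_x)$, where $h_x=1/M_0+(1-1/M_0)p_x\le1$. So $\tilde p_x$ is unbiased. Since $1/\sigma=1+1/(e^\eps-1)\le1+1/\gamma$ and $1/M_0\le2^{-b}+1/\gamma$,
\[
\var(\tilde p_x)\le\frac{4(a+\theta h_x)}{n\theta^2}\le\frac8n\Big(\frac1\gamma+\frac{h_x}\sigma\Big)\le\frac8n\Big(p_x+2^{-b}+\frac3\gamma\Big).
\]
The sum over $W$ is at most $104s/(nD)$. Jensen's inequality finishes the proof.
\end{proof}

\paragraph{Searching for new items.} $\textsc{Search}(T,n)$ receives a set $T$ of at most $s$ items and looks for heavy items in $U=[k]\setminus T$. Here $g_i:[k]\to\{0,\dots,M-1\}$. The label of user $i$ is $g_i(X_i)$ if this value lies in $[m]$, and $0$ otherwise. There are two ways to exclude $T$.
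\begin{itemize}
\item \emph{Announced mode.} Set $M=M_0$ and $F=\emptyset$. The users are told $T$, and a user with $X_i\in T$ takes label $0$ instead.
\item \emph{Filtered mode.} Set $M=\max\{M_0,2s\}$ and $F=T$. The users are told nothing, and the server discards reports that match an item of $T$.
\end{itemize}
In both modes the server computes
\[
N_x=\#\{i:\ Y_i=g_i(x)\in[m]\setminus g_i(F)\}\qquad(x\in U).
\]
It returns the set $G$ of the $2s$ items with the largest counts, or $G=U$ if $|U|\le2s$. We write $q=\theta m/M$. The next lemma analyzes this selection using only the marginal laws of the counts.

\begin{lemma}[Selection]\label{lem:select}
Let $U\subseteq[k]$. Let each $N_x$, $x\in U$, be a Bernoulli sum, with arbitrary dependence across $x$, and define $G$ as above. For $\mu\ge0$ and $u>0$, put
\[
\lambda_x=(\E N_x-\mu)_+,\qquad\Lambda=1+\frac L{\ln(1+u)}+u\mu .
\]
For all fixed sets $S\subseteq[k]$ and $A\subseteq U$ with $|S|\le s$ and $|A|\le2s$,
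\[
\sqrt s\;\E\|\lambda_{A\setminus G}\|_2\le23s\Lambda+3\lambda(U\setminus S).
\]
\end{lemma}
\begin{proof}
We may assume $|U|>2s$. Let $t=\ln(1+u)$, so that $u-t\le ut$. Keep each success of $N_x$ independently with probability $\min\{1,\mu/\E N_x\}$. This gives a Bernoulli sum $\xi_x\le N_x$ with $\E\xi_x\le\mu$ and $\E[N_x-\xi_x]=\lambda_x$. By $z_+\le e^{tz}/t$ and \eqref{eq:chernoff},
\[
\E(\xi_x-\mu-\Lambda)_+\le\frac1te^{(u-t)\mu-t\Lambda}\le\frac{e^{-L}}t\le\frac{s\Lambda}k .
\]
Hence $V=\frac1s\sum_{x\in U\setminus S}(N_x-\mu-\Lambda)_+$ satisfies $\E V\le\Lambda+\lambda(U\setminus S)/s$.

The set $G$ has at least $s$ items outside $S$, so its smallest count is at most $\mu+\Lambda+V$. The same bound then holds for every $x\in U\setminus G$. For such $x$ it follows that
\[
\lambda_x\le2(\Lambda+V)+\zeta_x,\qquad\text{where }\zeta_x=\lambda_x\one\{N_x\le\mu+\lambda_x/2\}.
\]
If $\lambda_x>0$, then \eqref{eq:chernoff} gives $\E\zeta_x^2\le\lambda_x^2\exp(-\lambda_x^2/(8(\mu+\lambda_x)))$. This is at most $16\mu/e$ if $\lambda_x\le\mu$, and at most $(32/e)^2$ otherwise. Since $\Lambda\ge1+1/u+u\mu\ge1+2\sqrt\mu$, we get $\E\zeta_x^2\le144\Lambda^2$. Therefore
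\[
\E\|\lambda_{A\setminus G}\|_2\le\sqrt{2s}\,(2\Lambda+2\E V+12\Lambda)\le\sqrt{2s}\,\big(16\Lambda+2\lambda(U\setminus S)/s\big).\qedhere
\]
\end{proof}

\begin{lemma}[One search]\label{lem:search}
Let $S_2\supseteq S$ index the $\min\{2s,k\}$ largest entries of $p$. In either mode, for every fixed $T$ and every $u>0$,
\[
\sqrt s\;\E\|p_{S_2\setminus(T\cup G)}\|_2\le3\tau+\frac{92s}{nq}\Big(1+\frac L{\ln(1+u)}\Big)+46su\Big(\frac{p(T^c)}M+\frac1{e^\eps-1}\Big).
\]
\end{lemma}
\begin{proof}
Let $\kappa=(1-1/M)^{|F|}\ge1/2$ and fix $x\in U$. The event $g_i(x)\in[m]\setminus g_i(F)$ has probability $\kappa m/M$. Given this event, the label equals $g_i(x)$ with probability $1$ if $X_i=x$, with probability $1/M$ if $X_i\in U\setminus\{x\}$, and with probability $0$ if $X_i\in T$. By \eqref{eq:rr}, $N_x$ is binomial with mean $\mu+\lambda_x$, where
\[
\mu=\kappa nq\Big(\frac{p(U)}M+\frac1{e^\eps-1}\Big),\qquad\lambda_x=\kappa nq\Big(1-\frac1M\Big)p_x .
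\]
Apply Lemma~\ref{lem:select} with $A=S_2\cap U$, and divide by $\kappa nq(1-1/M)\ge\kappa nq/2\ge nq/4$.
\end{proof}

The collision term in Lemma~\ref{lem:search} is proportional to the unexplained mass $p(T^c)$. This is what makes iteration useful.

\subsection{Estimation Algorithm}
Let $0<\alpha\le1/2$, $J=\lceil\log_2(1/\alpha)\rceil$ and $\alpha_j=2^{-j}$, so that $\alpha/2<\alpha_J\le\alpha$. We run Algorithm~\ref{alg} in one of three configurations.
\begin{center}
\begin{tabular}{lllll}
\toprule
& Use & Mode & First round $j_0$ & $184su$\\
\midrule
I & interactive & announced & $1$ & $\min\{M,\alpha(e^\eps-1)\}$\\
N1 & non-interactive, $e^\eps\le2s$ & announced & $J$ & $\alpha\min\{M,e^\eps-1\}$\\
N2 & non-interactive, $e^\eps>2s$ & filtered & $1$ & $\min\{M,\alpha(e^\eps-1)\}$\\
\bottomrule
\end{tabular}
\end{center}
The last column defines $u$. The batch sizes are
\[
n_j=\Big\lceil\frac{368s}{q\alpha_j}\Big(1+\frac L{\ln(1+u)}\Big)\Big\rceil,\qquad n_j'=\Big\lceil\frac{(72s)^2}{\alpha_j^2D}\Big\rceil .
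\]
In N1 the only announced set is empty. In N2 the sets $T_j$ are used only by the decoder. So in both of these configurations all messages can be sent simultaneously.

\begin{algorithm}[ht]
\KwResult{an estimate $\hat p\in\Delta_k$}
\KwIn{$k,s,\eps,b,\alpha$ and a configuration}
$T_{j_0-1}\gets\emptyset$\;
\For{$j\gets j_0$ \KwTo $J$}{
$W_j\gets T_{j-1}\cup\textsc{Search}(T_{j-1},n_j)$\;
$\tilde p^{(j)}\gets\textsc{Estimate}(n_j')$\;
$T_j\gets$ the $s$ items of $W_j$ with the largest values of $\tilde p^{(j)}$\;
}
\Return the Euclidean projection of $\tilde p^{(J)}_{W_J}$ onto the distributions supported on $W_J$\;
\caption{Residual hashing}\label{alg}
\end{algorithm}

\subsection{Privacy Guarantee and Sample Complexity}
\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg} is $\eps$-LDP, uses $b$ bits per user, and runs in time polynomial in $n$ and $k$. For every $p\in\Delta_k$,
\[
\max\big\{\E\|\hat p-p\|_1,\ \sqrt s\,\E\|\hat p-p\|_2\big\}\le6\alpha+17\tau .
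\]
It uses $O(\cN(R))$ users, where $R=\Ri$ in configuration I and $R=\Rn$ in N1 and N2.
\end{theorem}
\begin{proof}
The constraints follow from \eqref{eq:rr}. The server needs $O(nk)$ hash evaluations, sorting, and one projection onto a simplex.

\emph{Unexplained mass.} Put $r_j=\sqrt s\,\|p_{S_2\setminus W_j}\|_2$ and $\rho_j=\E\,p(T_j^c)$. Note that $s\le|W_j|\le3s$ and $p(S\setminus W_j)\le r_j$. Extend $S\cap W_j$ to an $s$-element set $S'\subseteq W_j$. Since $\tilde p^{(j)}(T_j)\ge\tilde p^{(j)}(S')$, we have $p(T_j)\ge p(S')-\|(\tilde p^{(j)}-p)_{W_j}\|_1$. Every call uses fresh users, so our lemmas apply conditionally on the past. Lemma~\ref{lem:est} gives
\[
\rho_j\le\tau+\E r_j+\alpha_j/4 .
\]
In I and N2, Lemma~\ref{lem:search} and $\alpha\le2\alpha_j$ give
\[
\E r_j\le3\tau+\frac{\alpha_j}4+\frac{\rho_{j-1}+\alpha}4\le3\tau+\frac{\rho_{j-1}}4+\frac{3\alpha_j}4 .
\]
Starting from $\rho_0=1$, induction yields $\rho_j\le6\tau+2\alpha_j$, and hence $\E r_J\le4.5\tau+1.75\alpha$. In N1, Lemma~\ref{lem:search} directly gives $\E r_J\le3\tau+3\alpha/4$.

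\emph{Final error.} Write $W=W_J$ and $\tilde p=\tilde p^{(J)}$. Entries outside $S_2$ are at most $\tau/s$, so $\|p_{S_2^c}\|_2\le\tau/\sqrt s$. Thus both $p(W^c)$ and $\sqrt s\,\|p_{W^c}\|_2$ are at most $r_J+\tau$. The projection of $p_W$ adds $p(W^c)/|W|$ to each coordinate in $W$. Projection onto a convex set is non-expansive, so
\[
\|\hat p-p_W\|_2\le\|(\tilde p-p)_W\|_2+p(W^c)/\sqrt s .
\]
Consequently $\|\hat p-p\|_1$ and $\sqrt s\,\|\hat p-p\|_2$ are both at most $\sqrt{3s}\,\|(\tilde p-p)_W\|_2+3(r_J+\tau)$. Taking expectations proves the error bound.

\emph{Number of users.} The batch sizes grow geometrically, so
\begin{equation}\label{eq:total}
n=O\Big(\frac{s^2}{\alpha^2D}+\frac s{\alpha q}+\frac{sL}{\alpha q\ln(1+u)}\Big).
\end{equation}
We claim that $1/q=O(s/D)$ and that at least one of the following holds:
\begin{equation}\label{eq:cases}
\text{(a) } q=\Omega(1)\text{ and }u=\Omega(R/s);\qquad\text{(b) } u\le1\text{ and }qu=\Omega(R/s).
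\end{equation}
If $\eps\le1$, the configuration is I or N1. Then $M\le3$, $q\asymp\eps$ and $u\asymp\alpha\eps/s$. Since $R\le\alpha\gamma\asymp\alpha\eps^2$, (b) holds, and $1/q=O(1/\gamma)=O(s/D)$.

If $\eps>1$, then $\theta\asymp1$, $e^\eps-1\asymp\gamma\asymp e^\eps$ and $m\asymp\min\{2^b,\gamma\}$. There are three cases.
\begin{itemize}
\item In I, and in N2 with $2^b\ge2s$, we have $M=M_0$, $q\asymp1$ and $su\asymp\Ri\ge R$. So (a) holds.
\item In N1, $q\asymp1$ and $su\asymp\alpha\min\{2^b,\gamma\}\ge\Rn/3$. So (a) holds.
\item In N2 with $2^b<2s$, we have $M=2s$, $q\asymp2^b/s$ and $u\le1$. Moreover $squ\asymp\min\{2^b,\alpha2^be^\eps/s\}\ge\Rn/2$. So (b) holds.
\end{itemize}
In each case $1/q=O(s/D)$, which proves the claim. By \eqref{eq:concave}, either alternative in \eqref{eq:cases} gives $q\ln(1+u)=\Omega(\ln(1+R/s))$. Substituting in \eqref{eq:total} completes the proof.
\end{proof}

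\subsection{Guarantees on Fixed Hash Functions}
Acharya et al.\ \cite{akls} also asked for a communication-constrained scheme without shared randomness. Our hash functions can be fixed once for all $p$, just as a measurement matrix is fixed in \cite{xiong}.

\begin{theorem}\label{thm:fixed}
Let $R=\Rn$ in the non-interactive model and $R=\Ri$ in the interactive model. In each model there is an $\eps$-LDP, $b$-bit scheme without shared randomness that uses $O(\cN(\min\{R,s\}))$ users and achieves $\E\|\hat p-p\|_1=O(\alpha+\tau)$ for every $p\in\Delta_k$.
\end{theorem}
This is optimal whenever $R=O(s)$, and in particular when $\min\{e^\eps,2^b\}\le s$. The proof is in Appendix~\ref{app}.

\section{Lower Bounds for Interactive Schemes}\label{sec:int}
\begin{theorem}\label{thm:int}
Let $\alpha\le1/200$. An interactive scheme with expected $\ell_1$ error at most $\alpha$ on all $s$-sparse distributions needs $\Omega(\cN(\Ri))$ users.
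\end{theorem}
Fix such a scheme. Put $d=\lfloor s/2\rfloor\ge s/3$ and $\delta=100\alpha\le1/2$. For each prior below, we fix the shared randomness and the server's randomness so that the average error is at most $\alpha$. Then $Q_i$ is a function of $Y^{i-1}$. We omit outputs that have probability zero under all relevant inputs.

\subsection{Estimation on a Known Support}
The following bound is known \cite{how,yebarg,unified}. We include a short proof that covers all parameters at once.
\begin{lemma}\label{lem:known}
$n=\Omega(s^2/(\alpha^2D))$.
\end{lemma}
\begin{proof}
For uniform $z\in\{\pm1\}^d$, let $p^z$ give masses $(1+\delta z_j)/(2d)$ and $(1-\delta z_j)/(2d)$ to items $2j-1$ and $2j$. Let $P_z$ be the law of $Y^n$, and let $z^j$ be $z$ with sign $j$ flipped. Guess $z_j$ by comparing the two entries of $\hat p$. A wrong guess costs at least $\delta/d$ in $\ell_1$, so the average error probability is at most $\alpha/\delta=0.01$. The total variation distance between $P_z$ and $P_{z^j}$ thus averages at least $0.98$. By Pinsker's and Jensen's inequalities, $\E_z\sum_j\KL(P_z\|P_{z^j})\ge d$.

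Fix an admissible channel $Q$. Let $\omega_y=\max_{x\le2d}Q(y|x)$ and $\Sigma_y=\sum_{x\le2d}Q(y|x)$. Privacy gives $\sum_j(Q(y|2j-1)-Q(y|2j))^2\le\sigma^2\omega_y\Sigma_y$. Also $Qp^{z^j}(y)\ge\Sigma_y/(4d)$ and $\sum_y\omega_y\le\min\{2^b,e^\eps,2d\}$. Bounding $\KL$ by $\chi^2$,
\[
\sum_j\KL(Qp^z\|Qp^{z^j})\le\frac{4\delta^2\sigma^2}d\sum_y\omega_y\le\frac{4\delta^2D}d .
\]
The chain rule now gives $d\le4n\delta^2D/d$.
\end{proof}

\subsection{Finding the Support}\label{sec:prior}
\paragraph{The prior.} Let $K=\lfloor k/d\rfloor\ge\max\{2,k/s\}$, so that $\ln K=\Omega(L)$. Take disjoint blocks $B_1,\dots,B_d\subseteq[k]$ of size $K$, and let $\pi$ be uniform on their union. Independently draw $Z_j$ uniformly from $B_j$ for each $j$, and $H_1,\dots,H_d$ from $\pi$. Let $\pi_Z$ and $\pi_H$ be the empirical distributions of the two tuples. Our prior is
\[
p=(1-\delta)\pi_H+\delta\pi_Z ,
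\]
which is $s$-sparse. We write $\Ent$ for entropy in nats.

Let $\hat Z_j$ maximize $(\hat p-(1-\delta)\pi_H)/\delta$ over $B_j$. If $\hat Z_j\ne Z_j$, this vector differs from $\pi_Z$ by at least $1/d$ in $\ell_1$ on $B_j$. So $\Pr[\hat Z_j\ne Z_j]$ averages at most $0.01$ over $j$. The binary entropy of $0.01$ is less than $0.09\ln2$. Fano's inequality and concavity therefore give
\begin{equation}\label{eq:fano}
\Ent(Z\mid H,Y^n)\le\sum_j\Ent(Z_j\mid H,Y^n)\le0.1\,d\ln K .
\end{equation}

Interaction can make the coordinates of $Z$ dependent given the transcript. We avoid analyzing this dependence by revealing part of $Z$ to the decoder and proving bounds that hold for each fixed $Z$. For privacy we reveal $Z_{-j}$, the tuple without coordinate $j$.

\begin{lemma}[Privacy]\label{lem:priv}
If $\eps<\infty$, then $\sum_jI(Z_j;Y^n\mid H,Z_{-j})\le2n\delta\ln(1+\delta\gamma/d)$.
\end{lemma}
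\begin{proof}
Fix $j$ and let $\eta=\delta/d$. Obtain $p'$ from $p$ by moving mass $\eta$ from $Z_j$ to item $1$. Then $p'$ depends only on $(H,Z_{-j})$, so the chain rule gives
\[
I(Z_j;Y^n\mid H,Z_{-j})\le\sum_i\E\,\KL(Q_ip\|Q_ip').
\]
Let $Q$ be any $\eps$-LDP channel. We have $Qp(y)-Qp'(y)=\eta\,(Q(y|Z_j)-Q(y|1))$. In absolute value this is at most $\eta\sigma\,(Q(y|Z_j)+Q(y|1))$, so $\|Qp-Qp'\|_1\le2\eta\sigma$. It is also at most $\eta(e^\eps-1)\min_xQ(y|x)$, so $|\ln(Qp(y)/Qp'(y))|\le\ln(1+\eta(e^\eps-1))$. Hence
\[
\KL(Qp\|Qp')\le\sum_y\big(Qp(y)-Qp'(y)\big)\ln\frac{Qp(y)}{Qp'(y)}\le2\eta\sigma\ln\big(1+\eta(e^\eps-1)\big)\le2\eta\ln(1+\eta\gamma),
\]
where the last step is \eqref{eq:concave}. Sum over $i$ and $j$.
\end{proof}

For communication we reveal a random sample of the coordinates. The users do not know which coordinates are sampled, so the sample predicts the output of any channel they choose. Let $t=\lfloor d/2\rfloor$. Draw $j_1,\dots,j_t$ uniformly from $[d]$, independently of each other and of everything else, and let $\Gamma=(j_l,Z_{j_l})_{l\le t}$.

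\begin{lemma}[Communication]\label{lem:comm}
$I(Z;Y^n\mid H,\Gamma)\le n\delta\ln\big(1+2^b/(t+1)\big)$.
\end{lemma}
\begin{proof}
Pad each output alphabet to exactly $2^b$ symbols. For user $i$, define the distributions
\[
w=Q_i\pi_Z,\qquad\hat w(y)=\frac{1+\sum_{l\le t}Q_i(y|Z_{j_l})}{t+2^b},\qquad\nu=(1-\delta)Q_i\pi_H+\delta\hat w .
\]
The distribution $\nu$ depends only on $(H,\Gamma,Y^{i-1})$. By this fact and the convexity of $\KL$,
\[
I(Z;Y_i\mid H,\Gamma,Y^{i-1})\le\E\,\KL(Q_ip\|\nu)\le\delta\,\E\,\KL(w\|\hat w).
\]
We finish as in the classical analysis of Laplace's add-one estimator. Condition on $(Z,H,Y^{i-1})$. This fixes $Q_i$ and $w$, while the indices $j_l$ remain independent and uniform. So the variables $Q_i(y|Z_{j_l})$ are i.i.d.\ in $[0,1]$ with mean $w(y)$. Jensen's inequality and Lemma~\ref{lem:exch}(a) give, under this conditioning,
\[
\E\,\KL(w\|\hat w)\le\sum_yw(y)\ln\E\frac{w(y)}{\hat w(y)}\le\ln\frac{t+2^b}{t+1}.
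\]
Sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We have $\Ent(Z_j\mid H,Z_{-j})=\ln K$ and $\Ent(Z\mid H,\Gamma)\ge(d-t)\ln K$. By \eqref{eq:fano}, the left sides in Lemmas~\ref{lem:priv} and~\ref{lem:comm} are at least $0.9\,d\ln K$ and $0.4\,d\ln K$. Both quantities are $\Omega(sL)$. Using $d\ge s/3$, $t+1\ge s/6$ and \eqref{eq:concave}, we obtain
\[
n=\Omega\Big(\frac{sL}{\alpha\ln(1+\alpha\gamma/s)}\Big)\quad\text{and}\quad n=\Omega\Big(\frac{sL}{\alpha\ln(1+2^b/s)}\Big).
\]
Together with Lemma~\ref{lem:known}, this is the claim.
\end{proof}

\section{Lower Bounds for Non-Interactive Schemes}
Without interaction, the channels cannot be tuned to the heavy items $H$. A channel can avoid these items only through outputs that respond to few inputs, and privacy adds a large relative noise to such outputs. The next lemma quantifies this for the prior of Section~\ref{sec:prior}.

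\begin{lemma}\label{lem:non}
For a non-interactive scheme with $\eps<\infty$,
\[
I(Z;Y^n\mid H)\le\frac{2n\delta^22^b}d\Big(1+\frac{e^\eps}d\Big).
\]
\end{lemma}
\begin{proof}
Let $\bar p=(1-\delta)\pi_H+\delta\pi$. Then $I(Z;Y^n\mid H)\le\sum_i\E\,\chi^2(Q_ip\|Q_i\bar p)$. Fix $Q=Q_i$, which is now deterministic, and let $w_y=Q\pi(y)$. The variable $Q\pi_Z(y)$ has mean $w_y$, and its variance is at most $d^{-2}\sum_j\E\,Q(y|Z_j)\le w_y/d$. It is independent of $H$. Since $Q\bar p\ge Q\pi_H/2$,
\[
\E\,\chi^2(Qp\|Q\bar p)\le\frac{2\delta^2}d\sum_y\E\frac{d\,w_y}{\sum_{l\le d}Q(y|H_l)} .
\]
By privacy and Lemma~\ref{lem:exch}(b), each of the at most $2^b$ summands is at most $1+e^\eps/d$.
\end{proof}

\begin{theorem}\label{thm:non}
Let $\alpha\le1/200$. A non-interactive scheme with expected $\ell_1$ error at most $\alpha$ on all $s$-sparse distributions needs $\Omega(\cN(\Rn))$ users.
\end{theorem}
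\begin{proof}
If $\Rn=\Ri$, apply Theorem~\ref{thm:int}. Otherwise $\eps<\infty$ and $\Rn=\alpha2^b(1+e^\eps/s)<\alpha\gamma\le\alpha e^\eps$. This forces $2^b<s$. Hence $\Rn<s$ and $\ln(1+\Rn/s)\ge\Rn/(2s)$. By \eqref{eq:fano}, $I(Z;Y^n\mid H)\ge0.9\,d\ln K$. Lemma~\ref{lem:non} then gives $n=\Omega(s^2L/(\alpha\Rn))$, which covers the second term of $\cN(\Rn)$. Lemma~\ref{lem:known} covers the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bounds, apply Theorem~\ref{thm:upper} with $\alpha/6$ in place of $\alpha$. The $\ell_1$ lower bounds are Theorems~\ref{thm:int} and~\ref{thm:non}. Finally, suppose that $\E\|\hat p-p\|_2\le\alpha/\sqrt s$ for all $s$-sparse $p$. Replace $\hat p$ by a nearest $s$-sparse distribution in $\ell_2$. This at most doubles the $\ell_2$ error, and the error vector is now $2s$-sparse. The expected $\ell_1$ error is therefore at most $3\alpha\le1/200$, so the $\ell_1$ lower bounds apply.
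\end{proof}

\section{Conclusion}
We have determined the sample complexity of sparse distribution estimation under joint privacy and communication constraints, with and without sequential interaction. Several questions remain. We do not know whether shared randomness helps when $R\gg s$. Our decoder scans the whole domain, and the fixed hash functions of Theorem~\ref{thm:fixed} are not explicit. Our lower bounds do not address protocols in which a user speaks more than once.

\appendix
\section{Missing Proof from Section~\ref{sec:upper}}\label{app}

\subsection{A Family of Hash Functions}
Consider functions $g_1,\dots,g_n:[k]\to\{0,\dots,M-1\}$ and a set $\mathcal C\subseteq\{0,\dots,M-1\}$ of counted values. Call $F\subseteq[k]$ \emph{allowed} if $F=\emptyset$, or if $|F|\le s$ and $M\ge2s$. For $x,x'\notin F$, put
\[
c_{xx'}=\#\{i:g_i(x)=g_i(x')\in\mathcal C\setminus g_i(F)\},\qquad c=\frac1M\sum_i|\mathcal C\setminus g_i(F)|,\qquad n_0=\frac{n|\mathcal C|}M .
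\]
\begin{lemma}\label{lem:family}
Let $0<v\le1$ and $n_0\ge128sL$. There are functions $g_i$ such that the following hold for every allowed $F$, every $x'\notin F$, and every $A\subseteq F^c$ with $|A|\le3s$:
\begin{enumerate}
\item[(i)] $n_0/4\le c_{x'x'}\le2n_0$;
\item[(ii)] $\sum_{x\in A}|c_{xx}-c|\le10s(L/v+vn_0)$;
\item[(iii)] $\sum_{x\in A\setminus\{x'\}}|c_{xx'}-c_{x'x'}/M|\le20s(L/v+vn_0/M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the functions uniformly at random. There are at most $e^{sL}$ subsets of $[k]$ of size at most $s$, and hence at most $e^{5sL}$ triples $(F,x',A)$. Fix one triple. The count $c_{x'x'}$ is binomial with mean in $[n_0/2,n_0]$. So (i) fails with probability at most $2e^{-n_0/16}\le2e^{-8sL}$.

By \eqref{eq:chernoff}, a Bernoulli sum $\xi$ with mean at most $\bar\mu$ satisfies $\E e^{v|\xi-\E\xi|}\le2e^{\bar\mu v^2}$. For at most $3s$ independent such sums, Markov's inequality bounds the total absolute deviation by $10s(L/v+v\bar\mu)$, except with probability $e^{-7sL}$.

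Given the hash values on $F$, the counts $c_{xx}$ are independent Bernoulli sums with mean $c\le n_0$. This gives (ii). Given the hash values on $F\cup\{x'\}$, the counts $c_{xx'}$ with $x\ne x'$ are independent Bernoulli sums with mean $c_{x'x'}/M$. Together with (i), this gives (iii). The total failure probability is at most $4e^{-2sL}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}
We use functions from Lemma~\ref{lem:family} in every batch. Below, $C$ denotes universal constants.

\paragraph{Search.} Take $\mathcal C=[m]$, so that $\theta n_0=nq$. Let $0<v\le1$ and $nq\ge128sL$. With the functions fixed, $N_x$ is a Bernoulli sum with mean
\[
ac_{xx}+\theta\sum_{x'\in U}p_{x'}c_{xx'}=\mu+w_xp_x+\beta_x ,
\]
where $w_x=\theta c_{xx}(1-1/M)$ and
\[
\mu=ac+\frac\theta M\sum_{x'\in U}p_{x'}c_{x'x'},\qquad\beta_x=a(c_{xx}-c)+\theta\sum_{x'\in U\setminus\{x\}}p_{x'}\Big(c_{xx'}-\frac{c_{x'x'}}M\Big).
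\]
Put $\mu_0=nq\,(p(U)/M+1/(e^\eps-1))$ and $\Lambda_0=20(L/v+v\mu_0)$. By (i), $nq/8\le w_x\le2nq$ and $\mu\le2\mu_0$. By (ii), (iii) and $a+\theta\le1$, we have $\sum_{x\in A}|\beta_x|\le s\Lambda_0$ for all $A\subseteq U$ with $|A|\le3s$. So fewer than $s$ items have $|\beta_x|>\Lambda_0$, and $\sum_{x\in U}(\beta_x-\Lambda_0)_+\le s\Lambda_0$.

Apply Lemma~\ref{lem:select} with $\mu+\Lambda_0$ in place of $\mu$, with $v$ in place of $u$, and with $A=S\cap U$. Then $\lambda_x=(w_xp_x+\beta_x-\Lambda_0)_+$, and
\[
\Lambda\le2\Lambda_0,\qquad\lambda(U\setminus S)\le2nq\tau+s\Lambda_0,\qquad w_xp_x\le\lambda_x+\Lambda_0+|\beta_x| .
\]
Let $W=T\cup G$. Summing the last inequality over $S\setminus W$ and using $p(W^c)\le\tau+p(S\setminus W)$ gives
\begin{equation}\label{eq:fixedsearch}
\E\,p(W^c)\le C\Big(\tau+\frac{sL}{nqv}+sv\Big(\frac{p(T^c)}M+\frac1{e^\eps-1}\Big)\Big).
\end{equation}

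\paragraph{Estimate.} Take $M=M_0$, $\mathcal C=\{0,\dots,m\}$ and $F=\emptyset$, so that $c_{xx}=n_0=n$. Apply Lemma~\ref{lem:family} with parameter $v'=\min\{1,M_0/s\}/160$ and $n\ge160sL/v'$. The right side of (iii) is then at most $n/4$. We have $\E\tilde p=\Phi p$ for the known matrix
\[
\Phi_{xx'}=\frac{c_{xx'}/n-1/M_0}{1-1/M_0}.
\]
Its diagonal entries are $1$, and $\sum_{x\in W\setminus\{x'\}}|\Phi_{xx'}|\le1/2$ for all $x'$ and all $|W|\le3s$. As operators on $\ell_1$, therefore, $\|\Phi_{W,W}^{-1}\|\le2$ and $\|\Phi_{W,W^c}\|\le1/2$. The server replaces $\tilde p_W$ by $\check p=\Phi_{W,W}^{-1}\tilde p_W$, extended by zero outside $W$. Then
\[
\|\check p-p_W\|_1\le2\|(\tilde p-\E\tilde p)_W\|_1+p(W^c).
\]
The variance calculation of Lemma~\ref{lem:est} applies with $h_x=\frac1n\sum_{x'}p_{x'}c_{xx'}\le1$ and with $|(\Phi p)_x|$ in place of $p_x$. Since $\|(\Phi p)_W\|_1\le3/2$, every fixed $W$ satisfies
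\begin{equation}\label{eq:fixedest}
\E\|\check p-p_W\|_1\le Cs/\sqrt{nD}+p(W^c).
\end{equation}

\paragraph{Iteration.} Run Algorithm~\ref{alg} with these subroutines. Set $v=\min\{1,c_0u\}$ and
\[
n_j=\Big\lceil\frac{C_0sL}{qv\alpha_j}\Big\rceil,\qquad n_j'=\Big\lceil\frac{C_0s^2}{\alpha_j^2D}+\frac{160sL}{v'}\Big\rceil ,
\]
for a small constant $c_0$ and a large constant $C_0$. In I and N2, \eqref{eq:fixedsearch} gives $\E\,p(W_j^c)\le C\tau+\rho_{j-1}/8+\alpha_j/4$. The pruning argument of Theorem~\ref{thm:upper} and \eqref{eq:fixedest} give
\[
\rho_j\le\tau+2\E\,p(W_j^c)+\alpha_j/2\le C\tau+\rho_{j-1}/4+\alpha_j .
\]
By induction, $\rho_j=O(\tau+\alpha_j)$, and so $\E\,p(W_J^c)=O(\alpha+\tau)$. In N1 this last bound follows directly from \eqref{eq:fixedsearch}. By \eqref{eq:fixedest}, the final $\check p$ has expected $\ell_1$ error $O(\alpha+\tau)$. We output a distribution closest to $\check p$ in $\ell_1$, which at most doubles the error.

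It remains to count users. By \eqref{eq:cases}, $qv=\Omega(\min\{R,s\}/s)$. Also $M_0\ge R$ and $J=O(1/\alpha)$. The total is therefore
\[
O\Big(\frac{s^2}{\alpha^2D}+\frac{s^2L}{\alpha\min\{R,s\}}\Big)=O\big(\cN(\min\{R,s\})\big),
\]
as claimed. \qed

\end{document}
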